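\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\OO{{\mathcal O}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf Syzygies of abelian varieties: the Pareschi--Popa theorem
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\markboth{SYZYGIES OF ABELIAN VARIETIES}{SYZYGIES OF ABELIAN VARIETIES}

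\section*{\bf Abstract}

We give a short proof, valid in every characteristic, of the theorem of
Pareschi and Popa on the syzygies of powers of an ample line bundle without
base divisor on an abelian variety. The K\"unneth formula and a Leray spectral
sequence reduce it to a count of independent linear conditions on a
self-product of the variety. Neither the Fourier--Mukai transform nor
$M$-regularity is used. The same count proves Lazarsfeld's conjecture, and shows
that from property $N_2$ on most base divisors can be allowed.

\section{\bf Introduction}

The purpose of this paper is to derive the main theorem of Pareschi and Popa
\cite{PP2} directly from the classical theory of line bundles on abelian
varieties. The theorem concerns Green's property $N_p$, which asks that an
embedding be projectively normal, with ideal generated by quadrics and with
linear syzygies up to the $p$-th step of the resolution. The weaker property
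$N_p^r$ allows the degrees to be larger by $r$ (cf. \S2). The results that
preceded it are the following.

\begin{introtheorem}
The powers of an ample line bundle $A$ on an abelian variety $X$ have these
properties:
\newline\noindent
(1) (Koizumi \cite{koizumi}) $N_0$ holds for $A^k$ when $k\ge 3$.
\newline\noindent
(2) (Mumford \cite{mumford1}, Kempf \cite{kempf1}) $N_1$ holds for $A^k$ when
$k\ge 4$.
\newline\noindent
(3) (Lazarsfeld's conjecture; Pareschi \cite{pareschi}, and Caucci
\cite{caucci} in arbitrary characteristic) $N_p$ holds for $A^k$ when
$k\ge p+3$.
\end{introtheorem}

Pareschi and Popa showed that one power of $A$ can be saved when the base locus
has codimension at least $2$. We prove their result in the following form, with
no restriction on the characteristic. Statements (1)--(3) are not used, and
come out of the same argument.

\begin{introtheorem}{\bf (\cite{PP2} Theorem 6.2.)}
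Suppose that the ample line bundle $A$ has no base divisor. Let $p,r\ge 0$ and
$k$ be integers with $(r+1)(k-1)\ge p+1$ and $(p,r,k)\ne(0,0,2)$. Then $N_p^r$
holds for $A^k$. In particular $N_p$ holds for $A^k$ when $p\ge 1$ and
$k\ge p+2$.
\end{introtheorem}

\begin{introcorollary}
Under the same hypothesis on $A$:
\newline\noindent
(a) For $k\ge 3$, quadrics generate the ideal of $X$ embedded by $|A^k|$.
\newline\noindent
(b) $A^2$ satisfies $N_1^1$. So, if it is projectively normal, quadrics and
cubics generate the ideal of $X$ embedded by $|A^2|$.
\end{introcorollary}

\noindent
The excluded triple and the proviso in (b) are absent from the wording in
\cite{PP2}, but the statements are false without them, as Ito has pointed out
(\cite{ito} Remark 1.7 and \S2.1). Polarizations $A$ of type $(1,2)$ on abelian
surfaces give counterexamples to both (cf. \cite{agostini} \S4).

The original proof uses the $M$-regularity criterion of \cite{PP1}, a second
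generation criterion, a calculus of relative Pontrjagin products, and the
results of \cite{pareschi}. The simplest later proof that we know of is Ito's
\cite{ito}, which builds on Caucci's proof of (3). It works in all
characteristics, and it gives a more general theorem, which applies also to
line bundles that are not powers. It relies on the Fourier--Mukai transform and
Pontrjagin products, on the generation and tensor product theorems for
$M$-regular sheaves \cite{PP1}, \cite{PP3}, and on the $\QQ$-twisted sheaves
and cohomological rank functions of Jiang and Pareschi \cite{JP}. Here all of
this is replaced by one statement, whose proof takes a paragraph.

\begin{introtheorem}{\bf (Vanishing criterion.)}
Let $\G$ be a coherent sheaf on an abelian variety $Y$, and $N$ a line bundle
with a non-zero section. Suppose that for all $j$
$$\codim\,\{a\in Y~|~H^j(\G\otimes t_a^*N\otimes N^{-1})\ne 0\}\ge j.$$
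Then $H^i(\G\otimes N)=0$ for all $i>0$.
\end{introtheorem}

\noindent
We apply it on $Y=X^{n+1}$, for $n\le p+1$, to an external product $\G$, whose
cohomology can be read off factor by factor. The loci in question are then
controlled by requiring certain integral linear forms to take values in the
base locus of $A$. These forms are independent, except in the borderline case,
where one condition out of $n$ has to be dropped. If there is no base divisor,
each remaining condition counts twice, and the theorem comes down to the
inequality $2(n-1)\ge n$ for $n\ge 2$.

Several ingredients have earlier sources. Working on a self-product goes back
to Green \cite{green}. The change of coordinates and the sum of squares
identity in \S4 are those of Lazarsfeld, Pareschi and Popa \cite{LPP}, who
combine them with Nadel vanishing under a hypothesis on Seshadri constants.
Detecting the base locus by the cohomology of the twisted ideal of a point is
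as in \cite{PP2} \S3. For ample $N$ the vanishing criterion is a known property
of generic vanishing sheaves (\cite{PP3} Proposition 3.1; cf. also
\cite{hacon}), and its proof below imitates Mumford's computations on
$X\times X$ (\cite{mumford} \S\S8, 16). The passage from tensor to exterior
powers in positive characteristic is due to Caucci, after Kempf \cite{kempf2}.
What we add is the observation that the criterion has an elementary proof which
only needs $N$ to be effective, together with the dimension count that applies
it. Effectivity is the right hypothesis, because in the borderline case the
bundle $N$ that occurs is not ample.

Section 2 collects the background and Section 3 proves the vanishing criterion.
Section 4 contains the proof of the main theorem. It ends with an extension,
not needed for that proof, to line bundles having a base divisor.

\section{\bf Preliminaries on syzygies and line bundles}

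We work over an algebraically closed field $\KK$ of any characteristic. We fix
an abelian variety $X$ of dimension $g\ge 1$ and an ample line bundle $A$ on
it, with base locus $B(A)$. The ideal sheaf of the origin is $m_0$, translation
by $v$ is $t_v$, and $P_v:=t_v^*A\otimes A^{-1}$. Loci are regarded as sets,
and the empty set has infinite codimension.

\subsection*{\bf Classical facts.}
The following is all that we need about abelian varieties (\cite{mumford}
\S\S4, 6, 8, 16, 17).
\begin{enumerate}
\item[(F1)] The canonical bundle is trivial, and multiplication by a non-zero
integer is finite and surjective.
\item[(F2)] An ample line bundle has a non-zero section and no higher
cohomology. Its $k$-th power is globally generated for $k\ge 2$.
\item[(F3)] (Theorems of the square and of the cube.) For any line bundle $N$,
the map $a\mapsto t_a^*N\otimes N^{-1}$ is a homomorphism. For morphisms $f,f'$
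from a variety to $X$, the class of
$\beta(f,f'):=(f+f')^*A\otimes f^*A^{-1}\otimes f'^*A^{-1}$ is additive in each
argument. If $A$ is symmetric, then $(cf)^*A\cong f^*A^{c^2}$ for all integers
$c$.
\item[(F4)] The homomorphism $v\mapsto P_v$ maps $X$ onto $\Pic^0(X)$, with
finite kernel $K(A)$. One has $(f+f')^*P_v\cong f^*P_v\otimes f'^*P_v$, and all
the cohomology of $P_v$ vanishes if $v\notin K(A)$.
\end{enumerate}
The bundle $(-1)^*A\otimes A^{-1}$ lies in $\Pic^0(X)$, so it equals $P_{2v}$
for some $v$, and then $t_v^*A$ is symmetric. Our theorems are invariant under
translation, so \emph{we assume from now on that $A$ is symmetric}.

\subsection*{\bf Syzygies and kernel bundles.}
Let $L$ be an ample and globally generated line bundle on $X$. Put $V=H^0(L)$,
$S=\Sym V$ and $R=\bigoplus_{h\ge 0}H^0(L^h)$. Property $N_p^r$ means that, for
$0\le i\le p$, the $i$-th term of the minimal free resolution of $R$ over $S$
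is generated in degrees at most $i+1+r$. Equivalently,
$$\Tor_i^S(R,\KK)_{i+1+h}=0\quad\text{for } 0\le i\le p\text{ and } h\ge r+1.$$
Property $N_p$ is $N_p^0$. Let $M=M_L$ be the kernel of the evaluation map
${\rm ev}:V\otimes\OO_X\to L$. Contraction with ${\rm ev}$ gives, for $n\ge 1$,
exact sequences
\begin{equation}\label{wedge}
0\to\Lambda^nM\to\Lambda^nV\otimes\OO_X\to L\otimes\Lambda^{n-1}M\to 0.
\end{equation}

The next reduction is standard in characteristic zero. In general it is due, in
the case of $N_p$, to Caucci (\cite{caucci} Proposition 4.1), who uses a result
of Kempf on Tor modules \cite{kempf2}. We include a direct argument.

\begin{proposition}\label{tensor}
If $H^1(M^{\otimes n}\otimes L^h)=0$ for $0\le n\le p+1$ and $h\ge r+1$, then
$L$ satisfies $N_p^r$.
\end{proposition}

\begin{proof}
The space $\Tor_i^S(R,\KK)_{i+1+h}$ is the homology of the Koszul complex
$$\Lambda^{i+1}V\otimes R_h\to\Lambda^iV\otimes R_{h+1}\to
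\Lambda^{i-1}V\otimes R_{h+2}.$$
By (\ref{wedge}), the kernel of the second map is
$H^0(\Lambda^iM\otimes L^{h+1})$, and the homology injects into
$H^1(\Lambda^{i+1}M\otimes L^h)$. So it suffices to show that, for every vector
bundle $F$,
$$H^1(M^{\otimes b}\otimes F)=0\ \text{ for } 0\le b\le n
\quad\Longrightarrow\quad H^1(\Lambda^nM\otimes F)=0.$$
This is clear for $n=0$. For $n\ge 1$, the case $n-1$ applied to $M\otimes F$
gives $H^1(M\otimes\Lambda^{n-1}M\otimes F)=0$. Hence the map
$$V\otimes H^0(\Lambda^{n-1}M\otimes F)\to
H^0(L\otimes\Lambda^{n-1}M\otimes F)$$
is onto. It factors, by wedge product, through the map
$\Lambda^nV\otimes H^0(F)\to H^0(L\otimes\Lambda^{n-1}M\otimes F)$ given by
(\ref{wedge}), because contraction sends $s\wedge\omega$ to
${\rm ev}(s)\otimes\omega$ when $s\in V$ and $\omega$ is a local section of
$\Lambda^{n-1}M$. The latter map is therefore onto as well, and
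$H^1(\Lambda^nM\otimes F)$ injects into $\Lambda^nV\otimes H^1(F)=0$.
\end{proof}

\subsection*{\bf Line bundles and quadratic forms.}
Let $x_0,\dots,x_n$ be the projections of $X^{n+1}$. We regard a linear form
$\ell=\sum c_ix_i$ with integer coefficients also as a homomorphism
$X^{n+1}\to X$. By (F1), any $m$ forms that are linearly independent over $\QQ$
define a surjective homomorphism $X^{n+1}\to X^m$. Its fibers all have the same
dimension, so taking inverse images under it preserves codimension.

\begin{lemma}\label{forms}
Let $q=\sum_s b_s\ell_s^2$, where the $b_s$ are integers and the $\ell_s$ are
integral linear forms.
\newline\noindent
(a) Up to isomorphism, $A_q:=\bigotimes_s\ell_s^*A^{b_s}$ depends only on the
polynomial $q$.
\newline\noindent
(b) If $q$ is a sum of squares of integral linear forms, then $H^0(A_q)\ne 0$.
\newline\noindent
(c) Let $u_i$ be the integral linear form $\frac12\,\partial q/\partial x_i$.
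For all $a\in X^{n+1}$,
$$t_a^*A_q\otimes A_q^{-1}\cong P_{u_0(a)}\boxtimes\dots\boxtimes P_{u_n(a)}.$$
\end{lemma}

\begin{proof}
Let $\ell=\sum c_ix_i$. By (F3),
$\ell^*A\cong\bigotimes_i x_i^*A^{c_i^2}\otimes
\bigotimes_{i<j}\beta(x_i,x_j)^{c_ic_j}$. The exponents depend linearly on
$\ell^2$, whence (a). Since $\ell$ is zero or surjective, $\ell^*A$ has a
non-zero section, whence (b). Both sides of (c) are additive in $q$, so we may
take $q=\ell^2$. Then $u_i=c_i\ell$, and the left side is $\ell^*P_{\ell(a)}$,
which equals the right side by (F4).
\end{proof}

\section{\bf A cohomological criterion for vanishing}

In this section $Y$ is an arbitrary abelian variety, of dimension $d$.

\begin{theorem}{\bf (Vanishing criterion.)}\label{criterion}
Let $\G$ be a coherent sheaf on $Y$, and $N$ a line bundle with $H^0(N)\ne 0$.
Suppose that for all $j$ the locus
$$W^j:=\{a\in Y~|~H^j(\G\otimes t_a^*N\otimes N^{-1})\ne 0\}$$
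has codimension at least $j$. Then $H^i(\G\otimes N)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
On $Y\times Y$ consider the sheaf $\cH=(\G\otimes N)\boxtimes N^{-1}$ and the
map $\delta(y,z)=y-z$. In the coordinates $(y,y-z)$, the map $\delta$ is the
second projection, while $\cH$ is the pullback of $\G$ by the first, twisted by
a line bundle. So $\cH$ is flat over $Y$ via $\delta$. Its restriction to the
fiber over $a$ is
$$\G\otimes N\otimes t_{-a}^*N^{-1}\cong\G\otimes t_a^*N\otimes N^{-1}.$$
By base change (\cite{hartshorne} III.12.11), $R^j\delta_*\cH$ is supported on
$W^j$, which has dimension at most $d-j$. Hence $H^l(R^j\delta_*\cH)=0$ for
$l+j>d$, and the Leray spectral sequence gives $H^{d+i}(\cH)=0$ for $i>0$. By
the K\"unneth formula this group contains
$H^i(\G\otimes N)\otimes H^d(N^{-1})$. The second factor is Serre dual to
$H^0(N)\ne 0$, so the first one vanishes.
\end{proof}

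\section{\bf Powers of ample line bundles and their syzygies}

We can now prove the theorem of Pareschi and Popa, which is part (b) below. The
Corollary in the Introduction is its case $p=1$, with $r=0$ and $r=1$. Part (a)
is Pareschi's theorem \cite{pareschi}, and for $r=0$ it is Lazarsfeld's
conjecture.

\begin{theorem}\label{syzygies}
Let $p,r\ge 0$ and $k$ be integers. Then $A^k$ satisfies $N_p^r$ in each of the
following cases:
\newline\noindent
(a) $(r+1)(k-1)>p+1$.
\newline\noindent
(b) $(r+1)(k-1)\ge p+1$, $(p,r,k)\ne(0,0,2)$, and $A$ has no base divisor.
\end{theorem}

\noindent
In both cases $k\ge 2$, and $h(k-1)\ge\max(p+1,2)$ for all $h\ge r+1$. In case
(a) one also has $h(k-1)>p+1$. By Proposition \ref{tensor}, Theorem
\ref{syzygies} is therefore a consequence of the following.

\begin{theorem}\label{vanishing}
Let $L=A^k$ with $k\ge 2$, let $h\ge 1$, and let $0\le n\le h(k-1)$. If
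$n=h(k-1)$, assume that $n\ge 2$ and that $A$ has no base divisor. Then
$$H^i(M_L^{\otimes n}\otimes L^h)=0\quad\text{for all } i>0.$$
\end{theorem}

\subsection*{\bf Proof of Theorem \ref{vanishing}.}
By (F2) we may assume $n\ge 1$. On $Y=X^{n+1}$ put
$$\G=\OO_X\boxtimes(A\otimes m_0)^{\boxtimes n},\qquad
q_n=hk\,x_0^2+\sum_{i=1}^n\bigl(k(x_0+x_i)^2-x_i^2\bigr),\qquad N=A_{q_n}.$$
The first claim below identifies the cohomology to be computed. The other two
verify the hypotheses of Theorem \ref{criterion}, which then gives the result.

\begin{claim}
$H^i(Y,\G\otimes N)\cong H^i(X,M_L^{\otimes n}\otimes L^h)$ for all $i$.
\end{claim}

\begin{proof}
Let $\E=(x_0+x_1)^*L\otimes x_1^*m_0$ on $X\times X$. View $X\times X$ as a
scheme over $X$ via $x_0$, so that $\E$ is flat over $X$ and $Y$ is the
$n$-fold fiber product of $X\times X$ over $X$. The factors $x_i^*A$ of $\G$
cancel the factors $x_i^*A^{-1}$ of $N$, leaving
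$$\G\otimes N\cong x_0^*L^h\otimes\bigotimes_{i=1}^n(x_0,x_i)^*\E.$$
The automorphism $(x_0,x_0+x_1)$ of $X\times X$ over $X$ identifies $\E$ with
the kernel of the restriction of $x_1^*L$ to the diagonal. This restriction map
pushes forward to the surjection $H^0(L)\otimes\OO_X\to L$, and $L$ has no
higher cohomology. So $x_{0*}\E\cong M_L$, which is locally free, and the
higher direct images of $\E$ vanish. By the relative K\"unneth formula
(\cite{EGA} 6.7.8) and the projection formula,
$x_{0*}(\G\otimes N)\cong M_L^{\otimes n}\otimes L^h$, again with no higher
direct images.
\end{proof}

\begin{claim}
$H^0(N)\ne 0$.
\end{claim}

\begin{proof}
By Lemma \ref{forms}(b) it suffices to write $q_n$ as a sum of squares.
Expanding both sides (cf. \cite{LPP} Proposition 2.1) shows that
$$kx_0^2+\sum_{i=1}^{k-1}\bigl(k(x_0+x_i)^2-x_i^2\bigr)
=\Bigl(kx_0+\sum_{i=1}^{k-1}x_i\Bigr)^2+\sum_{1\le i<j\le k-1}(x_i-x_j)^2.$$
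If $n=h(k-1)$, divide $x_1,\dots,x_n$ into $h$ groups of $k-1$ variables and
add the corresponding identities. Smaller values of $n$ follow from
$q_{n-1}=q_n(x_0,\dots,x_{n-1},-x_0)+x_0^2$.
\end{proof}

\begin{claim}\label{count}
$\codim W^j\ge j$ for all $j$.
\end{claim}

\begin{proof}
The forms $u_i=\frac12\,\partial q_n/\partial x_i$ are
$$u_0=k(h+n)x_0+k(x_1+\dots+x_n),\qquad u_i=kx_0+(k-1)x_i\quad(1\le i\le n).$$
By Lemma \ref{forms}(c),
$$\G\otimes t_a^*N\otimes N^{-1}\cong P_{u_0(a)}\boxtimes
(t_{u_1(a)}^*A\otimes m_0)\boxtimes\dots\boxtimes(t_{u_n(a)}^*A\otimes m_0).$$
The first factor has cohomology only if $u_0(a)\in K(A)$, and only in degrees
at most $g$. By (F2) and the sequence of evaluation at the origin,
$t_v^*A\otimes m_0$ has no cohomology in degrees $\ge 2$, and has $H^1\ne 0$
exactly when $v\in B(A)$. The K\"unneth formula thus shows that $W^j$ lies in
the union of the loci
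$$Z_J:=\{a\in Y~|~u_0(a)\in K(A),\ u_i(a)\in B(A)\text{ for all } i\in J\}$$
over the subsets $J\subset\{1,\dots,n\}$ with $g+|J|\ge j$. It remains to prove
that
\begin{equation}\label{codim}
\codim Z_J\ge g+|J|.
\end{equation}

The forms $x_0,u_1,\dots,u_n$ are linearly independent over $\QQ$, and
\begin{equation}\label{relation}
(k-1)u_0-k(u_1+\dots+u_n)=k\bigl(h(k-1)-n\bigr)x_0.
\end{equation}
So $u_0,\dots,u_n$ are independent if $n<h(k-1)$, and any $n$ of them are
independent if $n=h(k-1)$. Whenever $u_0$ and the $u_i$ with $i\in J$ are
independent, $Z_J$ is the inverse image of $K(A)\times B(A)^{|J|}$ under a
surjective homomorphism. Then (\ref{codim}) holds, because $K(A)$ is finite and
$B(A)\ne X$.

The only case left is $n=h(k-1)$ and $J=\{1,\dots,n\}$. Here $n\ge 2$ and
$\codim B(A)\ge 2$ by hypothesis. Dropping the condition on $u_n$, we get
$$\codim Z_J\ge\codim Z_{\{1,\dots,n-1\}}\ge g+2(n-1)\ge g+n.$$
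This proves the claim, and with it Theorems \ref{vanishing} and
\ref{syzygies}.
\end{proof}

\begin{remark}
The count also explains the excluded triple. For $n=h=1$ and $k=2$, relation
(\ref{relation}) reads $u_0=2u_1$. So $Z_{\{1\}}$ is empty, and $A^2$ is
projectively normal, provided that no base point $v$ of the symmetric bundle
$A$ has $2v\in K(A)$. This is the sufficiency part of Ohbuchi's criterion
\cite{ohbuchi}.
\end{remark}

\subsection*{\bf An extension to line bundles with a base divisor.}
The hypothesis on $B(A)$ entered only in the last estimate of Claim
\ref{count}, which is wasteful when $n\ge 3$. Keeping the condition on $u_n$
gives a stronger result, for which we know no earlier reference.

\begin{theorem}\label{extension}
Suppose that $B(A)$ contains no translate of an abelian subvariety of
codimension one. If $p\ge 2$ and $(r+1)(k-1)\ge p+1$, then $A^k$ satisfies
$N_p^r$.
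\end{theorem}

\begin{proof}
We need only prove (\ref{codim}) for $n=h(k-1)\ge 3$ and $J=\{1,\dots,n\}$. The
locus $Z_J$ is a finite union of sets
$$Z=\{a~|~u_0(a)=c,\ u_1(a)\in D_1,\ \dots,\ u_n(a)\in D_n\},$$
where $c\in K(A)$ and the $D_i$ are irreducible components of $B(A)$. If some
$D_i$ is not a divisor, dropping the condition on a different index gives
$\codim Z\ge g+2+(n-2)=g+n$.

Suppose then that all the $D_i$ are divisors and that $\codim Z<g+n$. The
surjection $(u_0,\dots,u_{n-1})$ maps $Z$ to a closed subset of
$\{c\}\times D_1\times\dots\times D_{n-1}$. This product is irreducible of
codimension $g+n-1$, so $Z$ maps onto it. By (\ref{relation}), multiplication
by $k$ sends $D_1+\dots+D_{n-1}$ into a translate of the image of $-D_n$. As
$n\ge 3$, the irreducible set $D_1+D_2$ therefore has dimension $g-1$, and so
equals $D_1+v$ for every $v\in D_2$. The stabilizer of $D_1$ thus contains
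$D_2-D_2$ and has dimension at least $g-1$. Hence $D_1$ is a translate of an
abelian subvariety, contrary to the hypothesis.
\end{proof}

\begin{example}{\bf (Theta divisors.)}
Let $\Theta$ be an irreducible divisor defining a principal polarization, with
$g\ge 2$. Being ample, it is not a translate of an abelian subvariety. So
$\OO_X((p+2)\Theta)$ satisfies $N_p$ for every $p\ge 2$. On a surface this
bundle has $h^0=(p+2)^2$, one less than the bound in the criterion of Li, Song
and Wang (\cite{LSW} Theorem 1.1).

Neither hypothesis of Theorem \ref{extension} can be removed. A surface
embedded by $|3\Theta|$ lies on $45-36=9$ independent quadrics and on
$165-81=84>9\cdot 9$ independent cubics, so it fails $N_1$. An elliptic normal
curve of degree $p+2$ fails $N_p$.
\end{example}

\end{document}
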